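\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\End}{End}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\ff{\mathbf f}

\begin{document}

\title[An Atiyah-Bott formula for singular Riemannian foliations]{An Atiyah-Bott formula for arbitrary singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

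\begin{abstract}
We prove an Atiyah-Bott fixed point formula for every singular Riemannian foliation of a closed manifold. The operators of the complex may have any order, the ellipticity condition is one that every Fredholm complex of basic sections satisfies, and the map need only send leaf closures into leaf closures, with simple fixed points. Hartmann and Mendoza proved the case of a Killing flow and a map that commutes with it. In general there is no group action, even infinitesimally, and the reciprocal of the Atiyah-Bott determinant is replaced by an average of $|Av-w|^{-n}$ over the pairs of unit normal vectors $v,w$ in a common leaf closure. We also prove a fixed point formula for basic de Rham cohomology in the same generality.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Atiyah and Bott \cite{AB} computes the Lefschetz number of a geometric endomorphism of an elliptic complex from data at the fixed points. It has two kinds of extension to foliations. One concerns complexes along the leaves, as in Heitsch and Lazarov \cite{HL} and \'Alvarez L\'opez and Kordyukov \cite{AK}. The other, our subject, concerns sections that are constant along the leaves. For regular Riemannian foliations, El Kacimi-Alaoui \cite{EK} developed the elliptic theory of such sections, and Zeggar \cite{Ze}, building on Toledo \cite{To}, studied basic Lefschetz numbers; in the regular case our results overlap with that work. For complex orbifolds see Sardo-Infirri \cite{SI}.

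The closest result is that of Hartmann and Mendoza \cite{HM}. They treat the flow of a nowhere vanishing Killing field $\T$, first order operators that commute with the flow, and a map $f$ with $f_*\T=\T$. The leaf closures are then the orbits of a torus. Their proof rests on the wave front set of the operator of averaging over this torus, and their local terms are integrals over its isotropy groups. We shall dispense with the group altogether.

\medskip
Let $M$ be a closed Riemannian manifold with a singular Riemannian foliation $\F$. This is a partition into connected immersed submanifolds, the leaves, with two properties: the smooth vector fields tangent to all leaves span the tangent spaces of the leaves, and a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. The leaves need not be closed. By a theorem of Alexandrino and Radeschi \cite{AR}, conjectured by Molino, their closures again form a singular Riemannian foliation. The closures are equidistant, so they are the points of a compact metric space $\B$.

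For coefficients, let $\pi:P\to M$ be a principal bundle with compact structure group $K$, possibly trivial. We assume given a $K$-invariant metric on $P$ inducing that of $M$, and a $K$-invariant singular Riemannian foliation of $P$ whose leaves project onto leaves of $\F$. We write $z\sim z'$ if $z,z'\in P$ lie in the same leaf closure. Let $W=\bigoplus_{q=0}^m W^q$ be a finite-dimensional graded unitary representation of $K$, and let $E^q=P\times_KW^q$. A section of $E^q$ is \emph{basic} if, as an equivariant map $P\to W^q$, it is constant on the leaves. Let $\E^q$ be the space of smooth basic sections.

Let $D_q:C^\infty(M;E^q)\to C^\infty(M;E^{q+1})$ be differential operators of orders $d_q$ that restrict to a complex
\begin{equation}\label{complex}
\E^0\xrightarrow{D_0}\E^1\xrightarrow{D_1}\cdots\xrightarrow{D_{m-1}}\E^m.
\end{equation}
Nothing is assumed about their effect on other sections. We write $\E=\bigoplus\E^q$ and $D=\bigoplus D_q$.

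\medskip
Fix $Y\in\B$, $p\in Y$ and $z\in\pi^{-1}(p)$. Let $V=N_pY$ be the normal space and $n=\dim V$. We identify tangent vectors of $M$ with their horizontal lifts to $P$. In Section~\ref{s:slices} we construct a singular Riemannian foliation $\G$ of the Euclidean space $V$, with compact leaves $\G_v$ and $\G_0=\{0\}$, and a compact group $H\subset O(V)\times K$ permuting its leaves, such that for small $v,w\in V$ and all $k\in K$
\begin{equation}\label{model}
(\exp_zw)k\sim\exp_zv\iff w\in h\G_v\text{ for some $h$ with }(h,k)\in H.
\end{equation}
Any such pair $(\G,H)$ may be used below. We write $v\approx w$ if $w\in H\G_v$. For small vectors this means that $\exp_pv$ and $\exp_pw$ lie in the same leaf closure. A function $u:V\to W$ is \emph{basic} if it is constant on the leaves of $\G$ and $u(hv)=ku(v)$ for $(h,k)\in H$.

Let $W_\xi=\bigoplus W^q_\xi\subset W$ be the space of values at $\xi\in V$ of the smooth basic functions. Let $\sigma(\xi)\in\End W$ be the principal symbol of $D$ at the conormal vector $\xi\in V\cong N_p^*Y$, read in the frame $z$. Then $(W_\xi,\sigma(\xi))$ is a complex (Lemma~\ref{symbol}). Let $\sigma(\xi)^\dagger$ be the adjoint of its differential. We call \eqref{complex} \emph{transversally elliptic} if for each $z$ there is $c>0$ such that, for all $q$,
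\begin{equation}\label{ell}
|\sigma(\xi)a|+|\sigma(\xi)^\dagger a|\ge c|a|,\qquad |\xi|=1,\ a\in W^q_\xi.
\end{equation}
This involves only the directions normal to the leaf closures, and only part of each fiber. For a single operator invariant under a compact group, conditions of this type are due to Baldare, C\^ome and Nistor \cite{BCN}. In Appendix~\ref{s:app} we show that \eqref{ell} is necessary for \eqref{complex} to be Fredholm on Sobolev spaces.

\medskip
Let $f:M\to M$ be a smooth map that sends each leaf closure into a leaf closure, and let $\ff:\B\to\B$ be the induced continuous map. Let $\phi^q:f^*E^q\to E^q$ be smooth bundle maps such that $(\Phi^qu)(x)=\phi^q_x\,u(f(x))$ defines a cochain map $\Phi$ of \eqref{complex}.

\begin{proposition}\label{finite}
If \eqref{complex} is transversally elliptic, its cohomology is finite-dimensional. The Lefschetz number
\[
L(\Phi)=\sum_q(-1)^q\tr\big(\Phi^q\,|\,H^q(\E)\big)
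\]
vanishes if $\ff$ has no fixed point.
\end{proposition}

A \emph{transport} over $y\in Y$ is a pair $(z',\tau)$, where $z'\in\pi^{-1}(y)$ and $\tau:V\to N_yY$ is a linear isometry with $\exp_{z'}\tau v\sim\exp_zv$ for all small $v$. Suppose that $Y\in\Fix(\ff)$, that is, $f(Y)\subset Y$. Let $g:NY\to NY$ be the bundle map induced by $df$. Choose a transport $(z',\tau)$ over $f(p)$ and put
\[
A=\tau^{-1}\circ g|_V\in\End V,\qquad \psi^q=z^{-1}\circ\phi_p^q\circ z'\in\End W^q.
\]
We call $Y$ \emph{simple} if
\begin{equation}\label{simple}
Av\not\approx v\quad\text{for all }v\ne0.
\end{equation}
Equivalently, $g$ fixes no leaf closure other than $Y$ of the dilation invariant foliation that $\F$ induces on $NY$. For the foliation by points this says that $\det(1-df_p)\ne0$.

\begin{theorem}\label{main}
Suppose that \eqref{complex} is transversally elliptic and that every $Y\in\Fix(\ff)$ is simple. Then $\Fix(\ff)$ is finite, and for any choice of the local data
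\[
L(\Phi)=\sum_{Y\in\Fix(\ff)}\sum_{q=0}^m(-1)^q\nu^q(Y),
\]
where
\begin{equation}\label{nu}
\nu^q(Y)=\int_H\int_{S(V)}\int_{\G_v}\frac{\tr_{W^q}(\psi^qk)}{|Av-hw|^{n}}\,dw\,dv\,d(h,k).
\end{equation}
The measures are the Riemannian measures of $\G_v$ and of the unit sphere $S(V)$, and the Haar measure of $H$, each normalized to have mass one. If $n=0$, then \eqref{nu} means $\int_H\tr(\psi^qk)\,d(h,k)$.
\end{theorem}

The proof occupies Sections~\ref{s:slices} to \ref{s:limit}. We take the use of parametrices from \cite{AB,To}, and from \cite{HM} the idea of controlling the wave front set of an averaging operator. We average only on slices, where a theorem of Lytchak and Radeschi \cite{LR} implies that averaging commutes with the Fourier transform. This fact replaces the group. It gives parametrices that preserve basic sections, it bounds the wave front set, and it shows that \eqref{simple} passes from $A$ to its transpose.

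\medskip
Theorem~\ref{main} includes the basic de Rham complex of a regular foliation. It does not include that complex in general, since the covectors that annihilate the leaves do not form a bundle where the leaf dimension jumps. We treat it separately in Section~\ref{s:deRham}. A form $\omega$ is basic if $\iota_X\omega=\iota_Xd\omega=0$ for all $X$ tangent to the leaves. The cohomology $H_b(M)$ of basic forms is finite-dimensional by Wolak \cite{Wo}. We write $H_{b,c}$ for the version with compact supports.

For $Y\in\Fix(\ff)$, let $N^-\subset NY$ be the set of $v$ with $\limsup_j|g^jv|^{1/j}\le1$. We will see that $N^-$ is a subbundle, and that it and its orthogonal complement $N^+=N^+Y$ are unions of leaves. Let $g_+$ be the map induced by $g$ on $N^+\cong NY/N^-$.

\begin{theorem}\label{deRham}
Suppose that $f$ sends leaves into leaves and that every $Y\in\Fix(\ff)$ is simple. Then the spaces $H_{b,c}(N^+Y)$ are finite-dimensional, and
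\[
\sum_q(-1)^q\tr\big(f^*\,|\,H^q_b(M)\big)=\sum_{Y\in\Fix(\ff)}\sum_q(-1)^q\tr\big(g_+^*\,|\,H^q_{b,c}(N^+Y)\big).
\]
\end{theorem}

These local terms are modeled on those of Goresky and MacPherson \cite{GM} for constructible sheaves. Without the hypothesis \eqref{simple}, both Lefschetz numbers still localize at $\Fix(\ff)$ (Proposition~\ref{local}), but we do not evaluate the contributions.

\section{Some models}

If $\G$ is the foliation by points, the identity $\int_{S(V)}|Bv|^{-n}\,dv=|\det B|^{-1}$ turns \eqref{nu} into
\begin{equation}\label{det}
\nu^q(Y)=\int_H\frac{\tr(\psi^qk)}{|\det(1-h^{-1}A)|}\,d(h,k),
\end{equation}
and \eqref{simple} says that the denominator never vanishes.

\begin{example}
Let a compact Lie group $G$ act on $P$ by isometric bundle automorphisms, and take its orbits as leaves. By the classical slice theorem, Proposition~\ref{slice} holds with $\G$ the foliation by points and $H$ the image of the isotropy group $G_p$. The proof of Theorem~\ref{main} uses the foliation only through that proposition, so $G$ may be disconnected. If $D$ is invariant, then $\sigma(\xi)^*$ preserves $W_\xi$, and \eqref{ell} holds whenever $\sigma\sigma^*+\sigma^*\sigma$ is invertible on the nonzero conormals of the orbits. We obtain \eqref{det} without assuming that $f$ is equivariant.

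The setting of \cite{HM} is the case in which $P$ is the product of the unitary frame bundles and $G$ is the torus generated by the lift of $\T$. Then \eqref{simple} is the transversality condition of \cite{HM}, and \eqref{det} is the main formula there. That formula carries a further factor: the volume of a subgroup $G_Y$ complementary to $G_p$, divided by the degree of the covering $G_Y\to Y$. This factor equals $1$, because $G_p\times G_Y\to G$ is a covering of the same degree that locally preserves the measures.
\end{example}

\begin{example}
Let $\F$ be a regular Riemannian foliation and $P$ its transverse orthonormal frame bundle. The leaf closures in $P$ are the fibers of a fibration \cite{Mo}, so \eqref{det} applies again. Let $f$ send leaves into leaves, and let $\mathbf A$ be its derivative normal to the leaves, read in the frames $z,z'$. For the basic de Rham complex, $Y$ contributes
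\[
\int_H\frac{\det(1-k^{-1}\mathbf A)}{|\det(1-h^{-1}A)|}\,d(h,k).
\]
\end{example}

\begin{example}
Let $\G$ be arbitrary, and let $W^q=\mathbb C$ be trivial, $\psi^q=1$ and $A=\lambda\in[0,1)$. The Poisson kernel $(1-\lambda^2)|\lambda v-w|^{-n}$ acts as $\lambda^j$ on spherical harmonics of degree $j$. Hence, by Lemma~\ref{average}, \eqref{nu} is the Hilbert series of the algebra of basic polynomials. For the cone over the Hopf fibration $S^{15}\to S^8$, whose leaves are not the orbits of a linear group, it equals $(1+\lambda^2)/(1-\lambda^2)^9$.
\end{example}

\begin{example}
The Riemannian hypothesis cannot be dropped, even when cohomology is finite-dimensional. On $(\R/2\pi\mathbb Z)^2$ take the flow of $\T=\partial_x+\sin 2y\,\partial_y$ and $f(x,y)=(x,y+\pi)$. The only basic forms are the constants, so the Lefschetz number is $1$. Yet every leaf closure is disjoint from its image.
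\end{example}

\section{Slices and averages}\label{s:slices}

We use two facts about a leaf $L$ of a singular Riemannian foliation with closed leaves on a closed manifold; see \cite[Ch.~6]{Mo} and \cite[\S\S2--3]{MR}.
\begin{enumerate}[(F1)]
\item The normal exponential map identifies the foliation near $L$ with a dilation invariant foliation of $NL$. The components of the intersections of its leaves with a fiber $N_zL$ form a singular Riemannian foliation of that Euclidean space, with compact leaves.
\item Call a linear isometry $N_zL\to N_{z'}L$ leaf preserving if it keeps every vector in its leaf. Such isometries exist for all $z'$, and can be chosen locally to depend smoothly on $z'$. If $v\in N_zL$ and $w\in N_{z'}L$ lie in one leaf, then some leaf preserving isometry maps the component through $v$ onto the component through $w$.
\end{enumerate}

\begin{proposition}\label{slice}
For small $r>0$ the following hold.
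\begin{enumerate}[\rm(i)]
\item There is a pair $(\G,H)$ that satisfies \eqref{model} for $|v|,|w|<r$.
\item There is a transport over every point of $Y$. Every transport $(z',\tau)$ extends to a smooth family of transports $(z_y,\tau_y)$ over the points $y\in Y$ near $\pi(z')$.
\item The map $u\mapsto u^\sharp=u\circ\exp_z$ is an isomorphism of Fr\'echet spaces from the smooth basic sections over the tube of radius $r$ about $Y$ onto the smooth basic functions on the ball $B_r\subset V$. It carries $D_q$ to the restriction of a differential operator $D_q^\sharp$ of order $d_q$ whose principal symbol at $0$ is $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{AR} we may apply (F1) and (F2) to the leaf closure $L\subset P$ through $z$. It projects onto $Y$. For $\zeta$ in the Lie algebra of $K$, equidistance shows that $\dist(z'\exp t\zeta,L)$ is independent of $z'\in L$. This distance is $o(t)$ exactly when the vector field of $\zeta$ is tangent to $L$ at $z'$. So $L\to Y$ has constant rank, and is therefore a submersion.

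Let $\mathcal V\subset NL$ be the restriction to $L$ of the normal bundle of $\pi^{-1}(Y)$. The map $d\pi$ identifies $\mathcal V_{z'}$ with $N_{\pi(z')}Y$. The short vectors of $\mathcal V$ exponentiate to the points $x$ near $L$ with $\dist(x,L)=\dist(x,\pi^{-1}(Y))$. Both distances are constant on leaf closures, so $\mathcal V$ is a union of leaves. Hence the foliation of $N_zL$ in (F1) restricts to a singular Riemannian foliation $\G$ of $V=\mathcal V_z$, and leaf preserving isometries restrict to transports. Now (ii) follows from (F2) and the existence of local sections of $L\to Y$.

Let $H$ be the set of $(h,k)$ such that $(\exp_zhv)k\sim\exp_zv$ for all $v\in B_r$. It is a compact group, because $\sim$ is closed and $K$-invariant. It permutes the intersections of the leaves with $V$, and hence their components. The implication from right to left in \eqref{model} is clear. Conversely, let $(\exp_zw)k\sim\exp_zv$. Then $(\exp_zw)k=\exp_{zk}w$ is the exponential of a short vector of $\mathcal V$, so its nearest point $zk$ in $\pi^{-1}(Y)$ belongs to $L$. The last part of (F2) gives a transport $(zk,h)$ with $w\in h\G_v$, and $(h,k)\in H$ by definition. This proves (i).

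For a family as in (ii), $(y,v)\mapsto\exp_y\tau_yv$ is a chart of the tube, and $(y,v)\mapsto\exp_{z_y}\tau_yv$ is a section of $P$ over it. In this chart and frame a basic section has the form
\begin{equation}\label{chart}
u(y,v)=u^\sharp(v).
\end{equation}
By \eqref{model}, these local expressions define a basic section exactly when $u^\sharp$ is basic. To obtain $D^\sharp$, use a family through $(z,\mathrm{id})$, omit the terms with $y$-derivatives, and set $y=p$.
\end{proof}

From now on we identify $u$ with $u^\sharp$ and $D$ with $D^\sharp$. For functions $u:V\to W$ put
\[
\Pi u(v)=\int_H\int_{\G_v}k^{-1}u(hw)\,dw\,d(h,k).
\]
We use the same notation, and the word basic, for other unitary representations of $K$, in particular $\mathbb C$ and $\End W$.

\begin{lemma}\label{average}
The operator $\Pi$ projects onto the basic functions, and is an orthogonal projection in $L^2$. It commutes with the Fourier transform and with multiplication by scalar basic functions. It preserves the continuous functions, the Schwartz functions, and the homogeneous polynomials of each degree. The scalar homogeneous basic polynomials separate the classes of $\approx$.
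\end{lemma}

\begin{proof}
The foliation $\G$ is the cone over its restriction to $S(V)$. Lytchak and Radeschi \cite{LR} proved that averaging over its leaves is an orthogonal projection $\Pi_0$ of $L^2(S(V))$ that preserves homogeneous polynomials and their degrees; see also \cite[\S2]{MR}. Being selfadjoint, $\Pi_0$ preserves each space $\mathcal H_j$ of spherical harmonics. On the summand $L^2(\R_+,t^{n-1}dt)\otimes\mathcal H_j$ of $L^2(V)$, the operator $\Pi_0$ acts on the second factor, and the Fourier transform acts on the first. Hence they commute.

The average over $H$ is an orthogonal projection that commutes with $\Pi_0$ and with the Fourier transform, and $\Pi$ is its product with $\Pi_0$. Clearly $\Pi$ commutes with scalar basic functions. So it commutes with $|v|^2$ and with the Laplacian, and therefore preserves the Schwartz space. Uniform approximation by polynomials on balls shows that it preserves continuity.

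Two different classes are disjoint compact sets. Take a polynomial that is close to $0$ on one and close to $1$ on the other, and apply $\Pi$. Some homogeneous component of the result separates the two classes.
\end{proof}

If an operator $T$ on $L^2(V;W)$ has a kernel $\K_T$ of Schwartz class, then
\begin{equation}\label{kappa}
\Tr(T\Pi)=\langle\kappa,\K_T\rangle:=\int_V\int_H\int_{\G_v}\tr\big(\K_T(v,hw)k\big)\,dw\,d(h,k)\,dv.
\end{equation}
Indeed, both sides are continuous in $\K_T$, and both equal $(a,\Pi b)$ when $Tu=(u,b)a$. This defines a matrix valued measure $\kappa$ on $V\times V$.

\section{Passage to local traces}\label{s:traces}

In this section $(\E,D)$ is either the complex \eqref{complex} or the complex of basic forms, with $\Phi=f^*$ in the second case. Operators are continuous linear maps of the Fr\'echet space $\E$, and brackets are graded commutators. Supports are regarded as subsets of $\B$. A \emph{cutoff} is a smooth basic function on $M$. Functions of the distance to a leaf closure provide partitions of unity by cutoffs subordinate to any open cover of $\B$.

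An operator $T$ has \emph{propagation} at most $\eps$ if $\supp Tu$ lies within distance $\eps$ of $\supp u$ for all $u$. Let $\E_s$ be the closure of $\E$ in the Sobolev space $H^s$. We call $T$ \emph{smoothing} if it extends to a continuous map $\E_s\to\E$ for some $s$. Such operators form a two-sided ideal.

A smoothing operator is of trace class on $\E_s$ for large $s$, since the inclusion $\E_{s+l}\to\E_s$ is of trace class for $l>\dim M$. Its generalized eigenvectors with nonzero eigenvalue lie in $\E$. By Lidskii's theorem, $\Tr T$ is the sum of the nonzero eigenvalues of $T$ on $\E$. So it is independent of $s$, and $\Tr(BT)=\Tr(TB)$ for every operator $B$. For $T$ of degree $0$, put $\Str T=\sum(-1)^q\Tr(T|\E^q)$.

\begin{lemma}\label{vanish}
Let $B$ be a differential operator that preserves $\E$ and vanishes outside a compact set $C\subset\B$. Let $R$ be smoothing, of degree opposite to that of $B$, and of propagation less than $\min_{Y\in C}\dist(Y,\ff(Y))$. Then $\Str(B\Phi R)=0$.
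\end{lemma}

\begin{proof}
If the support of a cutoff $\rho$ has small enough diameter, then $\rho B\Phi R\rho=0$. Write $1=\sum\rho_i^2$ with such cutoffs, and use that the trace is cyclic.
\end{proof}

A \emph{parametrix} is an operator $Q$ of degree $-1$ such that $S=1-[D,Q]$ is smoothing.

\begin{proposition}\label{local}
If a parametrix exists, then $H(\E)$ is finite-dimensional. If $\chi$ is a cutoff equal to $1$ near $\Fix(\ff)$, then $L(\Phi)=\Str(\chi\Phi S)$ for every parametrix of sufficiently small propagation.
\end{proposition}

\begin{proof}
Let $T$ be a smoothing cochain map and $\lambda\ne0$. If $u\in\E_s$ and $(T-\lambda)u\in\E$, then $u\in\E$. So Riesz theory on $\E_s$ gives, for large $j$,
\[
\E=\ker(T-\lambda)^j\oplus(T-\lambda)^j\E.
\]
Both summands are subcomplexes, the first is finite-dimensional, and $T-\lambda$ is bijective on the second. Thus the cohomology of the first is the generalized $\lambda$-eigenspace of $T$ in $H(\E)$.

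Since $S$ induces the identity in cohomology, the case $T=S$, $\lambda=1$ shows that $H(\E)$ is finite-dimensional. Now take $T=\Phi S$. Each generalized eigenspace has the same Euler characteristic as its cohomology. Multiplying by $\lambda$ and summing gives $\Str(\Phi S)=L(\Phi)$. Finally, $\Str((1-\chi)\Phi S)=0$ by Lemma~\ref{vanish}.
\end{proof}

\section{Parametrices and finite dimensionality}\label{s:param}

We first work on one slice. On functions with values in $W^q$ put
\[
\delta_tu(v)=t^{d_0+\dots+d_{q-1}}u(tv),\qquad D^{(t)}=\delta_tD\delta_t^{-1}.
\]
The operator $D^{(t)}$ preserves the basic functions on $B_{r/t}$, and its square annihilates them. Put $D^{(0)}=\sigma(-i\partial)$. On bounded sets, the coefficients of $D^{(t)}-D^{(0)}$ and all their derivatives are $O(t)$.

\begin{lemma}\label{symbol}
The pair $(W_\xi,\sigma(\xi))$ is a complex. The basic polynomial $\tilde\sigma=\Pi\sigma:V\to\End W$ satisfies $\tilde\sigma(\xi)=\sigma(\xi)$ and $\tilde\sigma(\xi)^*=\sigma(\xi)^\dagger$ on $W_\xi$.
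\end{lemma}

\begin{proof}
Letting $t\to0$, we see that $D^{(0)}$ preserves the basic Schwartz functions and that its square annihilates them. By Lemma~\ref{average} the same holds for multiplication by $\sigma$. This proves the first assertion. For basic $u$ we have $\tilde\sigma u=\Pi(\sigma u)=\sigma u$. Since $\tilde\sigma^*$ is also basic, $\tilde\sigma(\xi)^*$ preserves $W_\xi$, and so agrees there with $\sigma(\xi)^\dagger$.
\end{proof}

Assume \eqref{ell} until the end of Section~\ref{s:limit}. If a pseudodifferential operator on $V$ preserves basic functions and its kernel has compact support in $B_r\times B_r$, we regard it as an operator on $\E$.

\begin{lemma}\label{localparam}
There is such a pseudodifferential operator $Q_Y$, of degree $-1$ and with kernel supported arbitrarily near $(0,0)$, for which $\rho(1-[D,Q_Y])$ is smoothing on $\E$ whenever the cutoff $\rho$ is supported near enough to $Y$.
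\end{lemma}

\begin{proof}
If $n=0$, take $Q_Y=0$. Otherwise put $\Lambda=\tilde\sigma\tilde\sigma^*+\tilde\sigma^*\tilde\sigma$ on $S(V)$. By \eqref{ell}, the spectra of the restrictions $\Lambda(\xi)|W_\xi$ lie in one compact subset of $(0,\infty)$. Choose $\theta\in C^\infty(\R)$ with $\theta(x)=1/x$ on that set. Then $b=\tilde\sigma^*\theta(\Lambda)$ is smooth and basic, and $\sigma b+b\sigma=1$ on $W_\xi$. Extend the component $W^{q+1}\to W^q$ of $b$ homogeneously with degree $-d_q$, and cut it off radially near $\xi=0$. The Fourier multiplier $Q_0=b(-i\partial)$ preserves basic functions.

Let $\mathfrak A$ be the algebra of operators with symbols in the uniform classes $S^l_{1,0}$ that preserve the basic Schwartz functions. For $T\in\mathfrak A$, write $T\equiv0$ if for each radial $\rho\in C_c^\infty(B_2)$ the operator $\rho T$ agrees on basic functions with an operator of order $-\infty$. By pseudolocality these $T$ form a two-sided ideal.

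Fix a radial $\beta\in C_c^\infty(V)$ equal to $1$ on $B_2$, and put
\[
D'=D^{(0)}+\beta(D^{(t)}-D^{(0)}),\qquad R=[D'-D^{(0)},Q_0].
\]
These belong to $\mathfrak A$, and $D'^2\equiv0$ and $[D',Q_0]\equiv1+R$. The operator $R$ has order $0$, and its norm on $L^2$ is $O(t)$. Fix $t$ so small that this norm is less than $1$. By Beals' theorem \cite{Be}, if an operator with symbol in $S^0_{1,0}$ is invertible on $L^2$, its inverse has a symbol in the same class. This applies to $\Theta=(1+R)^{-1}$, and the Neumann series shows that $\Theta$ preserves basic functions. So $\Theta\in\mathfrak A$.

From $D'^2\equiv0$ we get $[D',1+R]\equiv0$, and hence $[D',\Theta]\equiv0$. Therefore
\[
[D',Q_0\Theta]\equiv[D',Q_0]\Theta\equiv1.
\]
Let $\gamma\in C_c^\infty(B_2)$ be radial and equal to $1$ on $B_1$. By pseudolocality, $Q_Y=\delta_t^{-1}\gamma Q_0\Theta\gamma\delta_t$ has the required property for $\rho$ supported in $B_t$. Its kernel is supported in $B_{2t}\times B_{2t}$.
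\end{proof}

\begin{proposition}\label{param}
Let $\Sigma\subset\B$ be finite. There are neighborhoods $U_Y$ of the points $Y\in\Sigma$ with the following property. For every $\eps>0$ there is a parametrix $Q$ of propagation at most $\eps$ such that $\rho Q\rho$ is given by a pseudodifferential operator on the slice at $Y$ for every cutoff $\rho$ supported in $U_Y$.
\end{proposition}

\begin{proof}
Call $T$ pseudolocal if $\rho T\rho'$ is smoothing for all cutoffs $\rho,\rho'$ with disjoint supports. Such operators form an algebra, which contains $D$ and each $Q_Y$. Choose $Q_Y$ for every $Y\in\B$, supported away from $\Sigma\setminus\{Y\}$. By compactness there are finitely many of them, $Q_1,\dots,Q_l$, including those for $Y\in\Sigma$, and an open cover $U'_1,\dots,U'_l$ of $\B$, such that with $T_j=1-[D,Q_j]$ the operator $\rho T_j$ is smoothing when $\supp\rho\subset U'_j$. Put
\[
Q'=\sum_jT_1\cdots T_{j-1}Q_j.
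\]
Then $1-[D,Q']=T_1\cdots T_l$. Suppose that $\rho$ and $\rho'$ are supported in $U'_j$ and that $\rho'=1$ near $\supp\rho$. Then $\rho T_1\cdots T_l$ differs by a smoothing operator from $\rho T_1\cdots T_{j-1}\rho'T_j\cdots T_l$, which is smoothing. So $Q'$ is a pseudolocal parametrix. For $Y\in\Sigma$, choose $U_Y$ disjoint from the supports of the other $Q_j$. Then $\rho Q'\rho=\rho Q_Y\rho$ when $\supp\rho\subset U_Y$.

Finally, take a partition of unity $\{\rho_i\}$ with supports of diameter at most $\eps/2$. Let $Q$ be the sum of $\rho_iQ'\rho_j$ over the pairs whose supports meet. Then $Q-Q'$ is smoothing, and $Q$ has the required properties.
\end{proof}

Propositions~\ref{local} and \ref{param} together prove Proposition~\ref{finite}.

\section{Transversality}\label{s:trans}

Let $Y\in\Fix(\ff)$ be simple. Write $f(\exp_pv)$ in a chart \eqref{chart} built from the transport $(z',\tau)$, and let $F(v)\in V$ be its second coordinate. For small $v$,
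\begin{equation}\label{Phi}
(\Phi^qu)(v)=\psi^q(v)\,u(F(v)),\qquad F(v)=Av+O(|v|^2),
\end{equation}
where $\psi^q(v)$ is smooth and $\psi^q(0)=\psi^q$. The relation $\approx$ is closed and dilation invariant, and it preserves norms. So \eqref{simple} and compactness give $c>0$ such that
\begin{equation}\label{lower}
|F(v)-w|\ge c|v|\qquad\text{if $w\approx v$ and $v$ is small.}
\end{equation}
In particular $Y$ is isolated in $\Fix(\ff)$. Since $\Fix(\ff)$ is compact, it is finite if all its points are simple.

We also need the analogue of \eqref{simple} for covectors. For a group this is the identity $\det(A-h)=\det(A^T-h^{-1})$. In general there is no determinant, and $A^T$ need not respect $\approx$. The following lemma takes the place of that identity.

\begin{lemma}\label{transpose}
Let $n>0$. For every $A\in\End V$, the functions $|Av-w|$ and $|A^Tw-v|$ have the same minimum on
\[
Z=\{(v,w)\in S(V)\times S(V):v\approx w\}.
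\]
In particular, \eqref{simple} implies that $A^T\xi\not\approx\xi$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
We use \eqref{kappa} for scalar functions. In polar coordinates, $\kappa$ is a constant multiple of the product of $t^{n-1}dt$ with a probability measure $\mu$ on $Z$. The support of $\mu$ is all of $Z$. To see this, let $(v,w)\in Z$, and let $a,b\ge0$ be continuous with $a(v),b(w)>0$. Then $\Pi b$ is continuous and positive at $v$, so $\int a\otimes b\,d\mu=\int_{S(V)}a\,\Pi b>0$.

For $s>0$, let $T$ be the operator with kernel $\exp\big(-\frac12s|v|^2-\frac12|Av-w|^2\big)$. Its conjugate by the unitary Fourier transform has kernel
\[
s^{-n/2}\exp\big(-\tfrac12|w|^2-\tfrac1{2s}|A^Tw-v|^2\big).
\]
Since $\Pi$ commutes with the Fourier transform, the two kernels have the same pairing with $\kappa$. After integration in the radial variable this reads
\[
\int_Z\big(s+|Av-w|^2\big)^{-n/2}d\mu=\int_Z\big(s+|A^Tw-v|^2\big)^{-n/2}d\mu.
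\]
Expansion at $s=\infty$ shows that the bounded functions $|Av-w|^2$ and $|A^Tw-v|^2$ have the same moments. So they have the same distribution, and hence the same minimum on $\supp\mu=Z$.
\end{proof}

\section{Wave front sets and the limit}\label{s:limit}

\begin{lemma}\label{WF}
If $(v,w;\xi,\eta)\in\WF(\kappa)$, then $v\approx w$ and $-\xi\approx\eta$.
\end{lemma}

\begin{proof}
The first relation holds on $\supp\kappa$. Let $a$ be a scalar homogeneous basic polynomial. By Lemma~\ref{average}, $a(-i\partial)$ commutes with $\Pi$. So $\Tr([a(-i\partial),T]\Pi)=0$ for all $T$ as in \eqref{kappa}, which means that
\[
\big(a(i\partial_v)-a(-i\partial_w)\big)\kappa=0.
\]
Thus $\WF(\kappa)$ lies in the characteristic set $a(-\xi)=a(\eta)$ \cite[Theorem 8.3.1]{Ho}. These polynomials separate the classes of $\approx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{param} with $\Sigma=\Fix(\ff)$. For each $Y\in\Sigma$ choose radial cutoffs $\beta,\beta_0,\chi$ on the slice, supported in $U_Y$ and equal to $1$ near $0$. We require that $\beta=1$ near $\supp\beta_0$, that $\beta_0=1$ near $\supp\chi\cup F(\supp\chi)$, and that \eqref{Phi} and \eqref{lower} hold near $\supp\chi$. Then choose $Q$ with small propagation, so that in particular $\chi\Phi Q=\chi\Phi\beta_0Q\beta_0$. By Proposition~\ref{local} it suffices to prove that
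\begin{equation}\label{goal}
\Str(\chi\Phi S)=\sum_q(-1)^q\nu^q(Y).
\end{equation}
If $n=0$, then $S=1$ near $Y$ and both sides are the supertrace of $\psi$ on the $H$-invariant vectors. So let $n>0$.

Let $\varphi\in C_c^\infty(B_1)$ be radial with integral $1$, put $\varphi_t=t^{-n}\varphi(\cdot/t)$, and define $J_tu=\beta\,\varphi_t*(\beta u)$. Convolution with $\varphi_t$ is a radial Fourier multiplier, so it preserves basic functions. Thus $J_t$ is a smoothing operator on $\E$ of propagation $O(t)$. Since $\Phi$ commutes with $D$,
\begin{equation}\label{four}
\chi\Phi SJ_t=\chi\Phi J_t-[D,\chi\Phi QJ_t]+[D,\chi]\Phi QJ_t-\chi\Phi Q[D,J_t].
\end{equation}
We take supertraces and let $t\to0$.

For every integer $s\ge0$, the operator $J_t-\beta^2:\E_{s+1}\to\E_s$ has norm $O(t)$. As $S$ is smoothing, $J_t\chi\Phi S\to\chi\Phi S$ in trace norm. So the left side of \eqref{four} gives $\Str(\chi\Phi S)$ in the limit. On the right, the second term has supertrace zero because it is a commutator. The third has supertrace zero for small $t$ by Lemma~\ref{vanish}.

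The first and last terms are given by operators $T$ on $V$ that preserve basic functions and have smooth compactly supported kernels. For such $T$, the operators $T$ on $\E$ and $T\Pi$ on $L^2(V;W)$ have the same generalized eigenvectors with nonzero eigenvalue. So their traces are equal, and are given by \eqref{kappa}.

The last term is $\chi\Phi R_t$, where $R_t=\beta_0Q\beta_0[D,J_t]$. The symbol of convolution with $\varphi_t$ tends to $1$ in $S^1_{1,0}$, and $\beta_0[D,\beta^2]=0$. Hence the symbol of $R_t$ tends to $0$ in a fixed class $S^l_{1,0}$. So $\K_{R_t}\to0$ in H\"ormander's sense, in the space of distributions with wave front set in the conormal bundle of the diagonal. Pull-back is sequentially continuous on such spaces when the conormals of the map avoid the given cone \cite[Theorem 8.2.4]{Ho}. This applies to $(v,w)\mapsto(F(v),w)$. It shows that the kernels $\chi(v)\psi(v)\K_{R_t}(F(v),w)$, which are supported in a fixed compact set, tend to $0$ in $\mathcal D'_\Gamma$, where
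\[
\Gamma=\{(v,F(v);dF_v^T\zeta,-\zeta):v\in\supp\chi,\ \zeta\ne0\}.
\]
Suppose that $(v,F(v);-dF_v^T\zeta,\zeta)\in\WF(\kappa)$ for such $v$ and $\zeta$. Lemma~\ref{WF} gives $F(v)\approx v$, so $v=0$ by \eqref{lower}. It then gives $A^T\zeta\approx\zeta$, contrary to Lemma~\ref{transpose}. Hence multiplication by $\kappa$ is defined and sequentially continuous on $\mathcal D'_\Gamma$ \cite[Theorems 8.2.4 and 8.2.10]{Ho}. So the supertrace of the last term tends to $0$.

For the first term, \eqref{kappa} and the substitution $v\mapsto tv$ give
\[
\Tr(\chi\Phi^qJ_t)=\int_V\int_H\int_{\G_v}\chi(tv)\tr\big(\psi^q(tv)k\big)\,\varphi\big(t^{-1}F(tv)-hw\big)\,dw\,d(h,k)\,dv.
\]
The integrand is bounded, and by \eqref{lower} it vanishes for $|v|>1/c$. So the limit is the integral of $\tr(\psi^qk)\,\varphi(Av-hw)$. Since $\varphi$ is radial with integral $1$,
\[
\operatorname{vol}(S(V))\int_0^\infty\varphi(sx)\,s^{n-1}ds=|x|^{-n},\qquad x\ne0.
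\]
In polar coordinates the limit is therefore $\nu^q(Y)$. This proves \eqref{goal}.
\end{proof}

\section{Basic de Rham cohomology}\label{s:deRham}

Now $\E$ is the complex of basic forms. Call a smooth map between foliated manifolds \emph{admissible} if it pulls back basic forms to basic forms. For homotopies we foliate $[0,1]$ by points. A map is admissible if, at a dense set of points, its differential preserves tangency to the leaves. Compositions and $C^\infty$ limits of admissible maps are admissible. The usual homotopy operator of an admissible homotopy preserves basic forms. Since basic functions separate leaf closures, admissible maps send leaf closures into leaf closures.

We use the following facts about $\F$ near a leaf closure $Y$ \cite[\S\S2 and 4]{AR}. On a tube about $Y$, the foliation is the restriction of a dilation invariant foliation of $NY$. This induces a singular Riemannian foliation on each Euclidean fiber. The tangent spaces of the leaves in $NY$ are spanned by those of the fiberwise leaves, together with vector fields tangent to the leaves whose flows are linear isometries between fibers.

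\begin{lemma}\label{Weil}
For every $\eps>0$ there is a parametrix of propagation at most $\eps$ for which $S$ has finite rank.
\end{lemma}

\begin{proof}
We use the collating formula of the \v Cech-de Rham complex \cite[\S9]{BT}, with control of supports. On a tube $U$ about $Y$, the radial contraction is admissible. A basic form on $Y$ is determined by its value at one point of a dense leaf. So the homotopy operator $\mathsf P_U$ satisfies $[d,\mathsf P_U]\equiv1$, where $\equiv$ now denotes equality modulo operators of finite rank.

Let $N=\dim M$. By the Lebesgue covering lemma there are $\eps=\eps_0\ge\dots\ge\eps_{N+1}>0$ such that every closed ball of radius $2\eps_{l+1}$ in $\B$ lies in a tube of diameter at most $\eps_l$ in $\B$. Take a partition of unity $\{\rho_i\}$ with supports of diameter at most $\eps_{N+1}$. Consider the tuples $I=(i_0,\dots,i_l)$, $l\le N$, for which $C_I=\bigcap_j\supp\rho_{i_j}$ is not empty. For each of them choose a tube $U_I$ of diameter at most $\eps_l$ that contains the closed $\eps_{l+1}$-neighborhood of $C_I$. Put $U_\emptyset=\B$. If $I_j$ denotes $I$ with $i_j$ omitted, then $U_I\subset U_{I_j}$.

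Define operators from $\E$ to the basic forms on $U_I$ by
\[
\alpha_\emptyset=1,\qquad c_I=\sum_j(-1)^j\alpha_{I_j},\qquad\alpha_I=\mathsf P_{U_I}c_I.
\]
Since the square of the \v Cech differential is zero, induction gives $[d,c_I]\equiv0$ and $[d,\alpha_I]\equiv c_I$. Summing over the tuples of length $l+1$, put
\[
Q_l=\sum_I\rho_{i_0}d\rho_{i_1}\wedge\dots\wedge d\rho_{i_l}\wedge\alpha_I,\qquad
R_l=\sum_Id\rho_{i_0}\wedge\dots\wedge d\rho_{i_l}\wedge\alpha_I.
\]
From $\sum\rho_i=1$ we get $[d,Q_l]\equiv R_l+(-1)^lR_{l-1}$, where $R_{-1}=1$ and $R_N=0$. So $Q=\sum_l(-1)^{l(l-1)/2}Q_l$ satisfies $[d,Q]\equiv1$. The form $\alpha_I\omega$ depends only on the restriction of $\omega$ to $\bigcup_jU_{i_j}$. Hence $Q$ has propagation at most $\eps$.
\end{proof}

Now let $Y\in\Fix(\ff)$ be simple, and use the slice data for $P=M$. On a small tube, $f_t(v)=t^{-1}f(tv)$ extends to a smooth admissible homotopy from $f_0=g$ to $f_1=f$. None of these maps fixes a leaf closure other than $Y$.

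\begin{lemma}\label{split}
The sets $N^\pm$ are subbundles, and the norms of the components $v_\pm$ of $v\in NY$ are constant on leaves. The homotopy $m_s(v)=sv_-+v_+$, $0\le s\le1$, and the projection $\varpi:NY\to N^+$ are admissible. No map $m_sg$ fixes a leaf closure other than $Y$.
\end{lemma}

\begin{proof}
Since $g$ is admissible and $|v|$ is constant on leaves, $N^-$ is a union of leaf closures. For $v\in V$, the vectors $g^jv$ and $A^jv$ lie in the same leaf closure. So $V^-=N^-\cap V$ is the spectral subspace of $A$ for the eigenvalues of modulus at most $1$. We have $N_y^-=\tau_yV^-$, so $N^-$ is a smooth subbundle. On $V$, the norm $|v_+|$ is the distance to $V^-$, which is $H$-invariant and constant on the leaves of $\G$. It is also preserved by transports. Hence $|v_+|$ and $|v_-|$ are constant on leaf closures.

The isometric flows tangent to the leaves preserve $N^\pm$, so they commute with $m_s$. On a fiber, $m_s(v)=v+(s-1)v_-$, and $v_-$ is the gradient of the basic function $|v_-|^2/2$. Along a fiberwise leaf of maximal dimension it is therefore a normal foliated vector field. The equifocality theorem of Alexandrino and T\"oben \cite{AT} states that the endpoint map of such a field sends the leaf into a leaf. So $dm_s$ preserves tangency to the leaves on a dense set, which proves both admissibility claims.

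For $s<1$, the block triangular map $m_sA$ has no eigenvalue of modulus $1$. If $m_sg$ fixes the leaf closure of $v\in V$, then $|(m_sA)^jv|$ is independent of $j$, so $v=0$. For $s=1$ the last assertion is \eqref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deRham}]
By Section~\ref{s:trans}, $\Fix(\ff)$ is finite. By Proposition~\ref{local}, we must compute $\Str(\chi f^*S)$ for a cutoff $\chi$ of small support that equals $1$ near $Y$. Here $S$ is given by Lemma~\ref{Weil}, with $\eps$ chosen after $\chi$.

Let $\iota:N^+\to NY$ be the inclusion. The homotopies $f_t$ and $m_sg$ join $f$ to $m_0g=\iota g_+\varpi$. If $\mathsf P$ is the homotopy operator of either one, then
\[
\chi[d,\mathsf P]S=[d,\chi\mathsf PS]-d\chi\wedge\mathsf PS.
\]
The commutator has supertrace zero. So does the last term, by the proof of Lemma~\ref{vanish}, because the maps of the homotopy move the points of $\supp d\chi$ by a distance in $\B$ that is bounded below. Hence
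\begin{equation}\label{homotopy}
\Str(\chi f^*S)=\Str(\chi\varpi^*g_+^*\iota^*S).
\end{equation}

Choose $l$ with $|g_+^lv|^2\ge2|v|^2$ on $N^+$. The smooth basic function $a(v)=\sum_{j=0}^{l-1}|g_+^jv|^2$ satisfies $a\circ g_+\ge\lambda a$ for some $\lambda>1$. In particular $g_+$ is proper. For small $\eta>0$, let $\mathcal C$ be the complex of basic forms on $N^+$ with compact support in $\{a<\eta\}$. Dilations show that inclusion induces an isomorphism $H(\mathcal C)\to H_{b,c}(N^+)$.

Take $\chi=\chi_-\chi_+$. Here $\chi_-$ is a function of $|v_-|$ with small support, equal to $1$ near $0$, and $\chi_+$ is a function of $a(v_+)$, supported in $\{a<\eta\}$ and equal to $1$ near $\{a\le\eta/\lambda\}$. Put $e=\chi_-\varpi^*:\mathcal C\to\E$. Since $S$ has finite rank, \eqref{homotopy} is the supertrace of $\chi_+g_+^*\iota^*Se$ on $\mathcal C$.

For small $\eps$ and $\omega\in\mathcal C$, the form $Q(d\chi_-\wedge\varpi^*\omega)$ vanishes near $N^+$. Therefore
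\[
\iota^*Se=1-[d,Q_+],\qquad Q_+=\iota^*Qe,
\]
as maps from $\mathcal C$ to the compactly supported basic forms on $N^+$. The left side has finite rank, so $H_{b,c}(N^+)$ is finite-dimensional. Again for small $\eps$, the forms $g_+^*\omega$ and $g_+^*Q_+\omega$ are supported where $\chi_+=1$. So \eqref{homotopy} is the supertrace of the finite rank cochain map $g_+^*-[d,g_+^*Q_+]$ of $\mathcal C$. This equals the supertrace of the map it induces in cohomology, which is $g_+^*$ on $H_{b,c}(N^+)$.
\end{proof}

\appendix
\section{Necessity of the ellipticity condition}\label{s:app}

\begin{proposition}
Put $s_q=d_q+\dots+d_{m-1}$. If the complex of Hilbert spaces $\E^q_{s_q}$ has finite-dimensional cohomology, then \eqref{ell} holds.
\end{proposition}

\begin{proof}
The differentials have closed range, so $1=[D,Q]+R$ with $Q$ bounded and $R$ of finite rank. We work on a slice with $n>0$. By \eqref{chart}, for sections supported in a smaller tube, the Sobolev norms of nonnegative integer order on $M$ and on $V$ are equivalent.

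Let $a:V\to W^q$ be smooth, basic and supported in $\frac12<|\xi|<2$, and let $\check a$ be its inverse Fourier transform. Put $a_t=t^{-n/2}\check a(\cdot/t)$ and $u_t=\beta a_t$, where $\beta$ is a radial cutoff equal to $1$ near $0$. For $b\in C_c^\infty(V)$, the Fourier transform of $(b-b(0))a_t$ is a constant multiple of
\[
t^{n/2}\int\hat b(\eta)\big(a(t\xi-t\eta)-a(t\xi)\big)\,d\eta.
\]
The integral is $O(t)$, and outside $\frac14<|t\xi|<4$ it is $O(t^l(1+|t\xi|)^{-l})$ for every $l$. So $\|(b-b(0))a_t\|_s=o(t^{-s})$ for every real $s$, and we may freeze coefficients at $0$. Let $D^*$ be the formal adjoint on $V$. Lemmas~\ref{average} and \ref{symbol} give, with $C$ independent of $a$,
\begin{align*}
\|u_t\|_s&\le Ct^{-s}\big(\|a\|+o(1)\big),\\
\|Du_t\|_{s_{q+1}}&\le Ct^{-s_q}\big(\|\sigma a\|+o(1)\big),\\
\|\Pi D^*u_t\|_{-s_{q-1}}&\le Ct^{s_q}\big(\|\sigma^\dagger a\|+o(1)\big).
\end{align*}
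Also $t^{s_q}u_t\to0$ weakly in $\E^q_{s_q}$, so $\|Ru_t\|_{s_q}=o(t^{-s_q})$.

Pair the identity $u_t=DQu_t+QDu_t+Ru_t$ with $u_t$ in $L^2(V)$. Since $Qu_t$ is basic, the first term on the right gives $(Qu_t,\Pi D^*u_t)$. Letting $t\to0$, we obtain
\[
\|a\|\le C'\big(\|\sigma a\|+\|\sigma^\dagger a\|\big).
\]
The functions $|a|$, $|\sigma a|$ and $|\sigma^\dagger a|$ are continuous and constant on the classes of $\approx$. Multiplying $a$ by scalar basic functions whose supports shrink to the class of a unit vector $\xi$ gives \eqref{ell}.
\end{proof}

\end{document}
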